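\documentclass[aps,prx,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Certifying every matrix product state of fixed bond dimension with polylogarithmically many shots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor-network circuits prepare matrix product states, and one would like to certify their output by measuring single qubits. The cost of doing so is set by a parameter $\tau$, the factor that converts an observed failure rate into a bound on the infidelity. For an arbitrary $n$-qubit matrix product state, the best bound known has been $\tau\le n$. We prove that every state of bond dimension $\chi$ has a test, made of adaptive single-qubit projective measurements, with $\tau\le\chi^{O(\chi)}\ln^{2\chi-2}(n/\eta)$, where $\eta$ bounds the probability of rejecting the ideal state. No injectivity, translation invariance, spectral gap or decay of correlations is assumed. At fixed bond dimension, the number of shots needed to certify infidelity $\epsilon$ falls from $O(n/\epsilon)$ to $\mathrm{polylog}(n/\epsilon)/\epsilon$, and the tolerated preparation error grows by the same factor. We also show that adaptivity is needed. An explicit state of bond dimension three, prepared by two staircase layers, has exponentially large shadow overlap relaxation time after every single-qubit change of basis. The results are analytical and concern the number of shots, not the classical processing time.
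\end{abstract}

\maketitle

\section{Introduction}

Many quantum algorithms begin by loading a structured state, such as an encoded signal or an approximate ground state. Matrix product states (MPS) are a standard description of such inputs, because they can be generated by sequential circuits~\cite{Schon}. On noisy hardware the output of the circuit then has to be checked. The check should use only single-qubit measurements, since the entangling gates are the components under suspicion.

The shadow overlap method of Huang, Preskill and Soleimanifar~\cite{HPS} is such a check. Its guarantee weakens in proportion to a relaxation time $\tau$ that depends on the target. Butterworth, Green, Wu, Pan and Wang~\cite{Butterworth} observed that $\tau$ can be enormous for structured targets, and inserted a layer of single-qubit gates to reduce it. For a 13-qubit acoustic signal prepared on a trapped-ion device, their layer lowered $\tau$ from $447.29$ to $17.49$. Their evidence for the reduction is numerical, and the method cannot go below $\tau=n$. They leave open whether $\tau=O(n)$ can be established analytically.

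Other tests give rigorous guarantees. Gupta, He and O'Donnell~\cite{GHO} reach $\tau=n$ for every target by choosing each measurement basis according to earlier outcomes. Constant $\tau$ is known for stabiliser states~\cite{PLM} and for Haar-typical states~\cite{CLS,Du}. The latter results give no guarantee for MPS of bounded bond dimension, which have Haar measure zero. To our knowledge, no bound sublinear in $n$ has been shown for all MPS of a given bond dimension, even for bond dimension two.

In this work we show that $\tau$ is polylogarithmic in $n$ for every MPS of fixed bond dimension (Theorem~\ref{thm:main}). The main tool is a layer of measurements that lowers the bond dimension by one while keeping errors detectable. After $\chi-1$ such layers the target is a product over blocks, and all the blocks can be tested in the same shot. We then answer the question of Ref.~\cite{Butterworth} in the negative, within the family of circuits used there: for a simple state of bond dimension three, no change of basis makes $\tau$ subexponential (Theorem~\ref{thm:nogo}).

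\section{Preliminaries and Related Work}

All Hilbert spaces are finite dimensional. We use the same symbol for a subspace and its orthogonal projector, and omit identity factors on other registers. The projector onto the span of a vector $v$ is $[v]$, with $[0]=0$. The space of a set $B$ of qubits is $\mathcal H_B$.

\subsection{Matrix Product States}
\label{sec:mps}

A state of $n$ qubits has bond dimension at most $\chi$ if its Schmidt rank is at most $\chi$ across every cut $\{1,\dots,i\}\,|\,\{i+1,\dots,n\}$. This covers the output of $L$ staircase layers of nearest-neighbour gates, with $\chi\le4^L$ for every $n$.

We need the canonical form for chains whose sites are sets of qubits. Let $V_i\subseteq\mathcal H_{B_i}$, and let $\psi\in V_1\otimes\cdots\otimes V_m$ be a unit vector with Schmidt rank at most $r$ across each of the $m-1$ cuts. The right-canonical form~\cite{PVWC}, padded with zeros, reads
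\begin{equation}
\psi=(A_1A_2\cdots A_m)^{11}.
\label{eq:mps}
\end{equation}
Here $A_i$ is an $r\times r$ matrix with entries $A_i^{ab}\in V_i$, and entries are multiplied by the tensor product. Only the first row of $A_1$ and the first column of $A_m$ are nonzero.

Let $\|A\|$ be the operator norm of the map $\ket a\mapsto\sum_bA^{ab}\otimes\ket b$. This norm is submultiplicative, and $\|A_i\|\le1$. For a run $J$ of consecutive sites, let $A_J$ be the product of their matrices. Then
\begin{equation}
\sum_b\|A_J^{ab}\|^2\le1\qquad\text{for every }a.
\label{eq:rows}
\end{equation}
The span of the entries of $A_J$ is denoted $V(J)$, and has dimension at most $r^2$. For an empty run, $A_J$ is the identity matrix and $V(J)=\mathbb C$. For the whole chain, $V(J)=[\psi]$. Finally, $A_J(y)$ is the scalar matrix with entries $\langle y|A_J^{ab}\rangle$.

\subsection{Single-Qubit Tests}
\label{sec:tests}

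A \emph{local measurement} of $B$ measures each of its qubits once, projectively. The next qubit and its basis may depend on earlier outcomes and on finitely many coin tosses. Each record $y$ of coins and outcomes has a product unit vector $\ket y$ and a weight $w_y\ge0$, with $\sum_yw_y\ket y\bra y=1$. A local measurement without coins is \emph{deterministic}, and its vectors form an orthonormal basis. Every local measurement is a mixture of deterministic ones. The deterministic ones form a compact set.

A \emph{test} is a local measurement followed by a decision to accept or reject. It rejects a state $\rho$ with probability $\Tr(R\rho)$, where $0\le R\le1$ is its \emph{rejection operator}. We say that it has parameters $(\tau,\eta)$ for a unit vector $\psi$ if
\begin{equation}
R\ge\frac{1-[\psi]}{\tau},\qquad\bra\psi R\ket\psi\le\eta.
\label{eq:params}
\end{equation}
Let $F=\bra\psi\rho\ket\psi$. Since $R\le2[\psi]R[\psi]+2(1-[\psi])R(1-[\psi])$, Eq.~\eqref{eq:params} gives
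\begin{equation}
\frac{1-F}{\tau}\le\Tr(R\rho)\le2(1-F)+2\eta.
\label{eq:sandwich}
\end{equation}

Our construction uses auxiliary qubits in the state $\ket0$, but these need not exist in the device. Each is unentangled and is measured once, so its outcome can be sampled with a coin. Hence, if $\tilde R$ is the rejection operator of a test that includes auxiliary qubits, then $\bra0\tilde R\ket0$ is the rejection operator of a test on the physical qubits alone.

\subsection{Shadow Overlap Certification and Its Successors}

One shot of the shadow overlap method~\cite{HPS} measures in a randomly chosen product basis and returns a number $\omega\in[-1,2]$. Its mean on the target is $1$, and on any state
\begin{equation}
1-F\le\tau\,(1-\mathbb E[\omega]),
\label{eq:hps}
\end{equation}
where $\tau$ is the relaxation time of a Markov chain built from the target. The parameter $\tau$ in Eq.~\eqref{eq:sandwich} plays the same role.

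Theorem~1 of Ref.~\cite{GHO} gives, for every $n$-qubit target, a test with parameters $(n,0)$. The same paper proves an exponential lower bound for nonadaptive measurements, using a random superposition of exponentially many product states. Li and Zhu~\cite{LiZhu} give another adaptive protocol that applies to all targets. For Haar-typical targets, nonadaptive tests need only a constant number of shots~\cite{CLS,Du}, and the optimal dependence on the two fidelity thresholds is now known~\cite{CaoBai}.

Earlier methods designed for tensor-network states either undo the state with entangling gates or measure a parent Hamiltonian~\cite{Cramer,Cruz}. The method of Zhu, Li and Chen~\cite{ZLC} has a cost independent of $n$, provided that there is a gapped, local, frustration-free parent Hamiltonian whose terms can be tested with the available measurements. A general MPS has no such Hamiltonian with a unique ground state.

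\section{Methodology}

We track how much of an error remains detectable after some qubits have been measured. Three of the ideas involved come from earlier work. Measurements that preserve orthogonality are due to Walgate \emph{et al.}~\cite{Walgate}. Telescoping over nested subspaces appears in the martingale method for spectral gaps~\cite{Nachtergaele} and, together with a randomly chosen stopping point, in Ref.~\cite{GHO}. Our use of determinants is related to the $G$-concurrence~\cite{Gour} and to the purification of quantum trajectories~\cite{MK}.

\subsection{Loss Operators and Retentive Blocks}

Let $0\ne\psi\in\mathcal H_B\otimes E$, where the environment $E$ is left unmeasured. After a local measurement of $B$ with record $y$, the target becomes $\psi_y=\langle y|\psi\rangle\in E$. Define the \emph{loss operator}
\begin{equation}
\Lambda=\sum_yw_y\ket y\bra y\otimes[\psi_y].
\end{equation}
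For an error $v\perp\psi$, the number $\bra v\Lambda\ket v$ is the weight of $v$ that the measurement makes parallel to the target, and hence undetectable. We have $0\le\Lambda\le1$ and $\Lambda\psi=\psi$. If $\psi\in\mathcal H_B\otimes E_0$ for a subspace $E_0\subseteq E$, then $\Lambda\le E_0$. If $E=\mathbb C$, then $1-\Lambda$ is the rejection operator of the test that rejects exactly when $\psi_y=0$.

\begin{lemma}[after Ref.~\cite{Walgate}]
\label{lem:walgate}
For every $v\perp\psi$, some deterministic local measurement of $B$ has $\Lambda v=0$. Consequently, if $\psi\in S\subseteq\mathcal H_B\otimes E_0$ and $\dim S\le d$, some local measurement has $E_0-\Lambda\ge(S-[\psi])/d$.
\end{lemma}

\begin{proof}
The partial trace of $\ket v\bra\psi$ onto the first qubit is a traceless $2\times2$ matrix. Measure that qubit along a Bloch axis perpendicular to the Bloch vectors of the Hermitian and anti-Hermitian parts of this matrix. Both diagonal entries then vanish, so the two vectors remain orthogonal for both outcomes. Repeating this on each qubit gives $v_y\perp\psi_y$ for all $y$, that is, $\Lambda v=0$. If $v\in S$, it follows that $E_0-\Lambda\ge[v]$. Now choose $v$ uniformly from an orthonormal basis of $S\cap\psi^\perp$.
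\end{proof}

A \emph{block} is a set $B$ of qubits with subspaces $V\subseteq U\subseteq\mathcal H_B$. The targets lie in $V$, and the errors of interest lie in $U$. For $0<g\le1$, the block is \emph{$g$-retentive} if, for every $E$ and every nonzero $\psi\in V\otimes E$, some local measurement of $B$ satisfies
\begin{equation}
1-\Lambda\ge g\,(U-[\psi]).
\label{eq:retentive}
\end{equation}
A block with $\dim U\le q$ is $q^{-2}$-retentive, however many qubits it contains. To see this, let $E_0$ be the support of $\psi$ on $E$, which has dimension at most $q$. Lemma~\ref{lem:walgate} with $S=U\otimes E_0$ gives
\begin{equation}
1-\Lambda\ge U(1-E_0)+q^{-2}(UE_0-[\psi])\ge q^{-2}(U-[\psi]).
\label{eq:small}
\end{equation}

\subsection{Sweeping Through Many Blocks}

We next measure a long sequence of blocks without paying for its length. Say that $S\subseteq\mathcal H_B\otimes E$ has \emph{leakage} at most $\kappa\ge0$ through $B$ if
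\begin{equation}
\bra v\Lambda\ket v\le\kappa\|v\|^2
\end{equation}
for every nonzero target in $S$, every $v\in S$ orthogonal to that target, and every local measurement of $B$. The value $\kappa=1$ is always valid. In a sweep, errors from each block are passed into a space of small dimension and leak out of it later. Only the total leakage matters.

\begin{lemma}
\label{lem:sweep}
Let $(B_t,V_t,U_t)$, $1\le t\le k$, be disjoint $g$-retentive blocks. Let $S_{k+1}\subseteq E$ and $S_t\subseteq V_t\otimes S_{t+1}$ be subspaces of dimension at most $d$, where $S_t$ has leakage at most $\kappa_t$ through $B_t$. For every nonzero $\psi\in S_1$, some local measurement of $B_1\cup\dots\cup B_k$ satisfies
\begin{equation}
1-\Lambda\ge\frac g{2Z}\,(U_1\cdots U_k-[\psi]),\qquad Z=1+3d^2\sum_{t=1}^k\kappa_t.
\end{equation}
\end{lemma}

Leakage is in turn bounded by the amount by which a measurement can shrink a determinant.

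\begin{lemma}
\label{lem:det}
Let $S\subseteq\mathcal H_B\otimes S'$ with $\dim S=\dim S'=d$, and let $L_y:S\to S'$ send $v$ to $\langle y|v\rangle$. Suppose that $\sum_y\det(L_y^\dagger L_y)^{1/d}\ge D>0$ for every deterministic local measurement of $B$. Then $S$ has leakage at most $d\ln(1/D)$ through $B$.
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:sweep} and~\ref{app:det}.

\subsection{The Rank Reducing Layer}
\label{sec:layer}

Consider a chain of $g$-retentive blocks and a state of the form~\eqref{eq:mps} with $r\ge2$. Fix an accuracy $0<\theta\le1/(2r)$. For each block define
\begin{equation}
D_i=\min\sum_y|\det A_i(y)|^{2/r},
\end{equation}
where the minimum is over deterministic local measurements of $B_i$. A run of blocks with small $\prod D_i$ can be measured so that the rank drops. A run with larger $\prod D_i$ leaks little, and can be swept. We divide the chain into runs that have both properties.

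Scan the blocks from left to right, and close the current run as soon as the product of its $D_i$ is at most $\theta^2$. Call the resulting runs \emph{cells}. The last run does close, because $A_m$ has a single nonzero column and so $D_m=0$. Each cell $C$ consists of a possibly empty \emph{window} $W$ followed by one block $h$, with
\begin{equation}
\prod_{i\in W}D_i>\theta^2,\qquad\prod_{i\in C}D_i\le\theta^2.
\label{eq:cell}
\end{equation}
We write $U_C=\bigotimes_{i\in C}U_i$.

The \emph{rank reducing measurement} of $C$ measures each of its blocks in a basis attaining $D_i$. Determinants multiply, so $\sum_y|\det A_C(y)|^{2/r}\le\theta^2$. Let $\hat A_C(y)$ be $A_C(y)$ with its smallest singular value set to zero, and put $\hat A_C^{ab}=\sum_y\hat A_C(y)^{ab}\ket y$. The smallest singular value is at most $|\det A_C(y)|^{1/r}$. Therefore
\begin{equation}
\operatorname{rank}\hat A_C(y)\le r-1,\qquad
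\|\hat A_C-A_C\|^2\le\sum_y\|\hat A_C(y)-A_C(y)\|^2\le\theta^2.
\label{eq:cut}
\end{equation}

The runs that lie between measured cells become the blocks of a new chain. Let $G$ be a run of cells with one distinguished cell $C$. Let $G_-$ and $G_+$ be the parts of $G$ on either side of $C$, and put
\begin{equation}
U_G=V(G_-)\otimes U_C\otimes V(G_+)\supseteq V(G).
\label{eq:UG}
\end{equation}

\begin{lemma}
\label{lem:merge}
Assume $g\le1/(4r^{16})$. There is a register of auxiliary qubits, a subspace $Y\ni\ket0$ of that register, and an $r\times r$ matrix $\tilde A_G$ with entries in $\tilde U_G=U_G\otimes Y$, such that
\begin{equation}
\bra0\tilde A_G=A_G,\qquad\|\tilde A_G-A_G\otimes\ket0\|\le r\theta.
\label{eq:perturb}
\end{equation}
Moreover, let $\tilde V_G$ be the span of the entries of $\tilde A_G$. The qubits of $G$ and the auxiliary qubits, with the subspaces $\tilde V_G\subseteq\tilde U_G$, form a $g'$-retentive block, where
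\begin{equation}
g'=\frac g{150\,r^{22}\ln(1/\theta)}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:merge}. The constant $g'$ does not depend on the length of $G$. The perturbation~\eqref{eq:perturb} makes it valid for every boundary condition, including those left behind by very unlikely outcomes elsewhere in the chain.

\section{Results}

\subsection{Certification of Every Matrix Product State}

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ with the following property. Let $n,\chi\ge2$ and $0<\eta\le1/2$. Every $n$-qubit state of bond dimension at most $\chi$ has a test with parameters $(\tau,\eta)$, where
\begin{equation}
\tau\le\chi^{c\chi}\,\bigl[\ln(n/\eta)\bigr]^{2\chi-2}.
\end{equation}
\end{theorem}

\begin{proof}
Set
\begin{equation}
\theta=\frac{\sqrt\eta}{4n\chi^2},\qquad
K=150\,\chi^{22}\ln(1/\theta)\,(1+\log_2n),\qquad
e_r=4(r-1)n\chi\theta.
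\end{equation}
We prove the following statement by induction on $r=1,\dots,\chi$.

\emph{Take $m\le n$ blocks that are $g$-retentive, with $g\le1/(4\chi^{16})$. Let $\psi\in V_1\otimes\cdots\otimes V_m$ be a unit vector with Schmidt rank at most $r$ across each cut between blocks. Then some test satisfies}
\begin{equation}
R\ge gK^{1-r}\,(U_1\cdots U_m-[\psi]),\qquad\|R^{1/2}\psi\|\le e_r.
\label{eq:induction}
\end{equation}

The theorem is the case $r=\chi$ in which the blocks are single qubits with $V_i=U_i=\mathbb C^2$. By Eq.~\eqref{eq:small} we may take $g=1/(4\chi^{16})$. This gives $e_\chi^2\le\eta$ and $\tau=4\chi^{16}K^{\chi-1}$, which obeys the stated bound.

\emph{The case $r=1$.} Here $\psi=\bigotimes_i\psi_i$. Apply Eq.~\eqref{eq:retentive} with $E=\mathbb C$ to each block, run all the resulting tests, and reject if any of them rejects. Then $R\psi=0$ and
\begin{equation}
1-R=\bigotimes_i\Lambda_i\le\bigotimes_i\bigl(1-g(U_i-[\psi_i])\bigr)\le1-g\,(U_1\cdots U_m-[\psi]).
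\end{equation}
The last inequality is checked on the joint eigenspaces of the commuting projectors $U_i$ and $[\psi_i]$.

\emph{Splitting the errors by scale.} Let $r\ge2$, and form the cells of Section~\ref{sec:layer}. Given a set $\mathcal M$ of cells, a \emph{gap} is a maximal nonempty run of cells outside $\mathcal M$. Start with $\mathcal M_0=\emptyset$. Distinguish a middle cell in each gap of $\mathcal M_j$, and add these cells to obtain $\mathcal M_{j+1}$. After $T\le1+\log_2n$ steps, $\mathcal M_T$ contains every cell. Define
\begin{equation}
Q_j=\bigotimes_{C\in\mathcal M_j}U_C\ \otimes\bigotimes_{G\text{ gap of }\mathcal M_j}V(G).
\end{equation}
Then $Q_0=[\psi]$ and $Q_T=U_1\cdots U_m$. By Eq.~\eqref{eq:UG},
\begin{equation}
Q_{j+1}-Q_j=\Bigl(\bigotimes_{C\in\mathcal M_j}U_C\Bigr)\otimes\Delta_j\le\Delta_j,\qquad
\Delta_j=\bigotimes_GU_G-\bigotimes_GV(G),
\label{eq:scales}
\end{equation}
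where $G$ ranges over the gaps of $\mathcal M_j$ and $\Delta_j$ is a projector.

\emph{The test at scale $j$.} In Eq.~\eqref{eq:mps}, replace $A_C$ by $\hat A_C$ for each $C\in\mathcal M_j$, and replace $A_G$ by $\tilde A_G$ for each gap. Call the resulting vector $\tilde\psi$. There are at most $n$ factors, and each is moved by at most $\chi\theta$ from a factor of norm at most one. Hence
\begin{equation}
\|\tilde\psi-\psi\otimes\ket0\|\le(1+\chi\theta)^n-1\le2n\chi\theta=:s.
\label{eq:close}
\end{equation}

Apply the rank reducing measurement to every cell of $\mathcal M_j$, and let $y$ be the record. The vector $\tilde\psi_y$ lies in $\bigotimes_G\tilde V_G$. Consecutive gaps are separated by at least one matrix $\hat A_C(y)$, so by Eq.~\eqref{eq:cut} the Schmidt rank of $\tilde\psi_y$ between them is at most $r-1$. By Lemma~\ref{lem:merge}, the gaps with their auxiliary qubits are $g'$-retentive blocks.

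If $\tilde\psi_y=0$, reject. Otherwise run the test that the induction hypothesis provides for $\tilde\psi_y/\|\tilde\psi_y\|$. In both cases the rejection operator satisfies
\begin{equation}
\tilde R_y\ge g'K^{2-r}\Bigl(\bigotimes_G\tilde U_G-[\tilde\psi_y]\Bigr),\qquad
\|\tilde R_y^{1/2}\tilde\psi_y\|\le e_{r-1}\|\tilde\psi_y\|.
\label{eq:Ry}
\end{equation}
Put $\tilde R=\sum_y\ket y\bra y\otimes\tilde R_y$ and $R_j=\bra0\tilde R\ket0$. By Section~\ref{sec:tests}, $R_j$ is the rejection operator of a test on the original blocks.

We have $\bra0\bigotimes_G\tilde U_G\ket0=\bigotimes_GU_G$. By Eq.~\eqref{eq:perturb}, the vector $\langle0|\tilde\psi_y\rangle$ lies in $\bigotimes_GV(G)$. Its norm is at most $\|\tilde\psi_y\|$, so $\bra0[\tilde\psi_y]\ket0\le\bigotimes_GV(G)$. Therefore
\begin{equation}
R_j\ge g'K^{2-r}\Delta_j.
\label{eq:Rj}
\end{equation}
Equations~\eqref{eq:close} and~\eqref{eq:Ry}, with $e_{r-1}\le1$, also give
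\begin{equation}
\|R_j^{1/2}\psi\|=\|\tilde R^{1/2}(\psi\otimes\ket0)\|\le s+e_{r-1}(1+s)\le e_{r-1}+2s=e_r.
\end{equation}

\emph{Combining the scales.} Choose $j$ uniformly from $\{0,\dots,T-1\}$, so that $R=T^{-1}\sum_jR_j$. Then $\bra\psi R\ket\psi\le e_r^2$. By Eqs.~\eqref{eq:scales} and~\eqref{eq:Rj}, $R\ge g'K^{2-r}T^{-1}(Q_T-Q_0)$. Since $g'/T\ge g/K$, this proves Eq.~\eqref{eq:induction}.
\end{proof}

\begin{corollary}
Let $\psi$ be an $n$-qubit state of bond dimension at most $\chi$. For $0<\epsilon\le1$ and $0<\delta\le1/3$, put
\begin{equation}
\tau_*=\min\Bigl\{n,\ \chi^{c\chi}\bigl[\ln(8n^2/\epsilon)\bigr]^{2\chi-2}\Bigr\}.
\end{equation}
Adaptive single-qubit measurements on $O(\tau_*\epsilon^{-1}\ln(1/\delta))$ copies of an arbitrary state $\rho$ distinguish $F\ge1-\epsilon/(8\tau_*)$ from $F\le1-\epsilon$ with error probability at most $\delta$.
\end{corollary}

\begin{proof}
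Take $\eta=\epsilon/(8n)$, and use Theorem~\ref{thm:main} or the test of Ref.~\cite{GHO}, whichever has the smaller $\tau$. By Eq.~\eqref{eq:sandwich}, a shot rejects with probability at most $\epsilon/(2\tau_*)$ in the first case and at least $\epsilon/\tau_*$ in the second. Compare the observed rejection rate with $3\epsilon/(4\tau_*)$ and apply the multiplicative Chernoff bound.
\end{proof}

For fixed $\chi$, $\epsilon$ and $\delta$, the number of shots is $O(\ln^{2\chi-2}n)$, against $O(n)$ in Ref.~\cite{GHO}. It is $O(\ln^2n)$ for every state of bond dimension two, and polylogarithmic for the output of any fixed number of staircase layers. The noise tolerance improves in the same way. The guarantee of Ref.~\cite{GHO} accepts states of infidelity $O(\epsilon/n)$, whereas here $\epsilon/\mathrm{polylog}(n/\epsilon)$ suffices. The prepared state $\rho$ need not be an MPS.

\subsection{Failure of Every Fixed Change of Basis}

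The hard states of Ref.~\cite{GHO} are built from exponentially many product states. They therefore leave open the possibility that a good product basis exists for each MPS of small bond dimension, as the numerics of Ref.~\cite{Butterworth} suggest. A cat state is reported to be hard in Ref.~\cite{Senge}, but that bound concerns Pauli axes only. The following example covers all product bases. Let $n=3\ell$, let $\ket{\mathrm W_3}=(\ket{100}+\ket{010}+\ket{001})/\sqrt3$, and define the orthogonal states
\begin{equation}
\ket{\Psi_\pm}=\frac{\ket{000}^{\otimes\ell}\pm\ket{\mathrm W_3}^{\otimes\ell}}{\sqrt2}.
\end{equation}
The two terms have bond dimensions one and two, so $\chi\le3$. Two staircase layers prepare $\Psi_+$. The first uses a Hadamard gate followed by CNOT and SWAP gates to produce $(\ket{000}^{\otimes\ell}+\ket{100}^{\otimes\ell})/\sqrt2$. The second applies two number-conserving rotations within each triple, which fix $\ket{000}$ and send $\ket{100}$ to $\ket{\mathrm W_3}$.

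\begin{theorem}
\label{thm:nogo}
In every product basis, the outcome distributions of $\Psi_+$ and $\Psi_-$ are within total variation distance $e^{-n/864}$. Consequently:
\begin{enumerate}
\item After any layer of single-qubit gates, the shadow overlap relaxation time of $\Psi_+$ is at least $e^{n/864}/3$.
\item Suppose a protocol measures each copy in a product basis, chosen at random or from the results on earlier copies. To accept $\Psi_+$ and reject $\Psi_-$, each with probability at least $2/3$, it needs at least $e^{n/864}/3$ copies.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:nogo}. The obstruction applies whatever cost function is used to select the basis, including the inverse participation ratio used in Ref.~\cite{Butterworth}. By the Corollary, the same target can be certified to constant accuracy with $O(\ln^4n)$ shots once measurements within a shot may depend on one another.

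\section{Conclusions}

Every matrix product state of fixed bond dimension can be certified with single-qubit measurements and a number of shots polylogarithmic in the number of qubits. This is exponentially below both the value $\tau=n$ that limits the basis-change method and the best general bound previously known. The gain requires mid-circuit measurement with classical feedforward. Without feedforward, the cost can be exponential already at bond dimension three.

The result is asymptotic. Our constants are not optimised, and they give no advantage at the 13-qubit scale of Ref.~\cite{Butterworth}. The proof also selects some measurements by optimisation and by a minimax argument, so we make no claim about the classical time needed to compute the bases. Finding an efficient construction is a natural next step. It also remains open whether the dependence on $\chi$ can be made polynomial, and whether the logarithms of $n$ can be removed.

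\appendix

\section{Errors are retained through a sweep}
\label{app:sweep}

We prove Lemma~\ref{lem:sweep}, starting with a single step.

\emph{One block.} Let $(B,V,U)$ be $g$-retentive. Let $S\subseteq V\otimes E$ have dimension at most $d$ and leakage at most $\kappa$, and let $0\ne\xi\in S$ be the target. We claim that some local measurement of $B$ satisfies
\begin{equation}
1-\Lambda\ \ge\ \Theta:=(1-3d\kappa)\,(S-[\xi])+\frac g2\,(U-S).
\label{eq:step}
\end{equation}

We first fix a density matrix $\sigma$ and find a measurement with $\Tr[\sigma(1-\Lambda-\Theta)]\ge0$. Let $\phi\in\mathcal H_B\otimes E\otimes E'$ purify $\sigma$. Put $\mu=(S-[\xi])\phi$, and let $P$ be the support of $\mu$ on $E'$, so that $\dim P\le d$. Put
\begin{equation}
\nu_1=P(1-S)\phi,\qquad\nu_2=(1-P)(1-S)\phi.
\end{equation}
The remaining component $[\xi]\phi$ is annihilated by both $1-\Lambda$ and $\Theta$.

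Let $\Lambda_0$ satisfy Eq.~\eqref{eq:retentive}. Across the cut $BE|E'$, the vector $\nu_1$ has Schmidt rank at most $d$, and its Schmidt vectors on $BE$ are orthogonal to $\xi$. By Lemma~\ref{lem:walgate}, some loss operator $\Lambda_1$ annihilates the leading one. Hence $\bra{\nu_1}(1-\Lambda_1)\ket{\nu_1}\ge\|\nu_1\|^2/d$. For the equal mixture $\Lambda=(\Lambda_0+\Lambda_1)/2$ we obtain
\begin{align}
\bra\mu(1-\Lambda)\ket\mu&\ge(1-\kappa)\|\mu\|^2,\\
\sum_{i=1}^2\bra{\nu_i}(1-\Lambda)\ket{\nu_i}&\ge\frac g2\bra\phi(U-S)\ket\phi+\frac{\|\nu_1\|^2}{2d},\\
2\,|\bra\mu(1-\Lambda)\ket{\nu_1}|=2\,|\bra\mu\Lambda\ket{\nu_1}|&\le2\sqrt\kappa\,\|\mu\|\,\|\nu_1\|\le2d\kappa\|\mu\|^2+\frac{\|\nu_1\|^2}{2d}.
\end{align}
The first line is the leakage bound, and the third combines that bound with the Cauchy--Schwarz inequality for $\Lambda$. The vector $\nu_2$ has no cross terms with $\mu$ or $\nu_1$, because its support on $E'$ is orthogonal to $P$. Adding the first two lines and subtracting the third gives $\bra\phi(1-\Lambda)\ket\phi\ge\bra\phi\Theta\ket\phi$.

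To remove the dependence on $\sigma$, consider the operators $\Lambda'\le1$ that dominate the loss operator of some deterministic local measurement. They form a compact set: along a convergent sequence of measurements, each $[\xi_y]$ converges to its value at the limit unless that value is zero, and in both cases domination is preserved. Their convex hull $\mathcal L$ is therefore compact. It contains every loss operator, and each of its elements dominates a loss operator. By the minimax theorem,
\begin{equation}
\max_{\Lambda'\in\mathcal L}\min_\sigma\Tr[\sigma(1-\Lambda'-\Theta)]=\min_\sigma\max_{\Lambda'\in\mathcal L}\Tr[\sigma(1-\Lambda'-\Theta)]\ge0.
\end{equation}
This proves Eq.~\eqref{eq:step}.

\emph{The sweep.} Measure $B_1,\dots,B_k$ in order. If $y$ is the record of the first $t-1$ blocks, then $\psi_y\in S_t$. On $B_t$, use the measurement given by Eq.~\eqref{eq:step} for the target $\psi_y$ and the environment $S_{t+1}$. If $\psi_y=0$, use any measurement; the loss operator is then zero and Eq.~\eqref{eq:step} still holds.

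Let $\Lambda^{(t)}$ be the loss operator after $t-1$ blocks, and put
\begin{equation}
M_t=S_t-\Lambda^{(t)}=\sum_yw_y\ket y\bra y\otimes(S_t-[\psi_y])\ge0.
\end{equation}
Summing Eq.~\eqref{eq:step} over $y$ with the weights $w_y\ket y\bra y$ gives
\begin{equation}
M_{t+1}\ge(1-3d\kappa_t)M_t+\frac g2\,(U_tS_{t+1}-S_t).
\end{equation}
Write $U=U_1\cdots U_k$. We have $M_1=S_1-[\psi]$ and
\begin{equation}
US_{k+1}-S_1=\sum_{t=1}^kU_1\cdots U_{t-1}\,(U_tS_{t+1}-S_t)\le\sum_{t=1}^k(U_tS_{t+1}-S_t).
\end{equation}
Summing over $t$ therefore yields
\begin{equation}
M_{k+1}+3d\sum_{t=1}^k\kappa_tM_t\ge\frac g2\,(US_{k+1}-[\psi]).
\label{eq:balance}
\end{equation}

\emph{Random stopping.} With probability $1/Z$, run the whole sweep. Its loss operator satisfies $S_{k+1}-\Lambda=M_{k+1}$. With probability $3d^2\kappa_t/Z$, stop the sweep just before $B_t$, and measure all the remaining qubits by Lemma~\ref{lem:walgate}, with target $\psi_y$, $S=S_t$ and $E_0=S_{k+1}$ (arbitrarily if $\psi_y=0$). This option satisfies $S_{k+1}-\Lambda\ge M_t/d$.

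By Eq.~\eqref{eq:balance}, the mixture satisfies $S_{k+1}-\Lambda\ge\frac g{2Z}(US_{k+1}-[\psi])$. Adding $1-S_{k+1}\ge\frac g{2Z}U(1-S_{k+1})$ proves Lemma~\ref{lem:sweep}.

\section{Determinants bound the leakage}
\label{app:det}

We prove Lemma~\ref{lem:det}. By linearity it suffices to treat deterministic measurements. Take orthonormal $\xi,v\in S$, with $\xi$ the target, and extend them to an orthonormal basis of $S$ in which they come first. Let $N=L_y^\dagger L_y$ in this basis. The record $y$ contributes $\lambda_y=|N_{12}|^2/N_{11}$ to $\bra v\Lambda\ket v$, with $\lambda_y=0$ if $N_{11}=0$. The inequalities of Fischer and Hadamard give
\begin{equation}
\det N\le N_{11}\,(N_{22}-\lambda_y)\prod_{i\ge3}N_{ii}.
\end{equation}
All $d$ factors are nonnegative, so the inequality of arithmetic and geometric means gives $d\,(\det N)^{1/d}\le\Tr N-\lambda_y$. Since $\sum_yL_y^\dagger L_y$ is the identity on $S$, summing over $y$ gives
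\begin{equation}
\bra v\Lambda\ket v\le d\,(1-D)\le d\ln(1/D).
\end{equation}

\section{A run of cells forms a retentive block}
\label{app:merge}

We prove Lemma~\ref{lem:merge}. Write $A_G=A_-A_WA_hA_+$, where $A_\pm=A_{G_\pm}$. Let $Y$ be spanned by $\ket0$ and by $r^4$ further orthonormal vectors $\ket{ab\alpha\beta}$, with indices in $\{1,\dots,r\}$. Fix a unit vector $u\in V(G_-)\otimes V_h\otimes V(G_+)$, and define
\begin{equation}
\tilde A_G^{ab}=A_G^{ab}\otimes\ket0+\theta\sum_{\alpha,\beta}A_W^{\alpha\beta}\otimes u\otimes\ket{ab\alpha\beta}.
\end{equation}
These entries lie in $U_G\otimes Y$. The second term maps the basis vectors $\ket a$ to orthogonal vectors. By Eq.~\eqref{eq:rows}, each has squared norm $\theta^2r\sum_{\alpha\beta}\|A_W^{\alpha\beta}\|^2\le\theta^2r^2$. This proves Eq.~\eqref{eq:perturb}.

\emph{The boundary vectors.} Up to a scalar, any nonzero target in $\tilde V_G\otimes E$ has the form $\xi=\sum_{ab}\tilde A_G^{ab}\otimes X_{ab}$ with $\sum_{ab}\|X_{ab}\|^2=1$. Let $E_0$ be the span of the $X_{ab}$. Then $\xi=\sum_{\alpha\beta}A_W^{\alpha\beta}\otimes x_{\alpha\beta}$, where
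\begin{equation}
x_{\alpha\beta}=\sum_{a,b}A_-^{a\alpha}\otimes(A_hA_+)^{\beta b}\otimes\ket0\otimes X_{ab}
+\theta\sum_{a,b}u\otimes\ket{ab\alpha\beta}\otimes X_{ab}.
\end{equation}
The second sums have norm $\theta$. They are orthogonal to one another and to all of the first sums. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:rows}, the squared norms of the first sums add up to at most $r^2$. The Gram matrix $\Gamma$ of the $r^2$ vectors $x_{\alpha\beta}$ therefore satisfies
\begin{equation}
\Gamma\ge\theta^2,\qquad\Tr\Gamma\le2r^2.
\label{eq:gram}
\end{equation}

\emph{Leakage through the window.} Number the blocks of $W$ as $1,\dots,k$. For $1\le t\le k+1$, define
\begin{equation}
f^t_{\alpha\gamma}=\sum_\beta(A_t\cdots A_k)^{\gamma\beta}\otimes x_{\alpha\beta},
\end{equation}
so that $f^{k+1}_{\alpha\gamma}=x_{\alpha\gamma}$. Let $S_t$ be the span of these $r^2$ vectors and $\Gamma_t$ their Gram matrix. Then $\xi=\sum_\alpha f^1_{\alpha\alpha}\in S_1$, and
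\begin{equation}
f^t_{\alpha\gamma}=\sum_{\gamma'}A_t^{\gamma\gamma'}\otimes f^{t+1}_{\alpha\gamma'}.
\end{equation}
Hence $S_t\subseteq V_t\otimes S_{t+1}$, and the outcome $y$ on $B_t$ acts on these spanning vectors as $r$ copies of $A_t(y)$.

By Eq.~\eqref{eq:cell}, $D_t>0$, so some $A_t(y)$ is invertible. Starting from Eq.~\eqref{eq:gram} and working backwards, each family $f^t$ is thus linearly independent, and $\dim S_t=r^2$. The map $L_y:S_t\to S_{t+1}$ satisfies
\begin{equation}
\det(L_y^\dagger L_y)=|\det A_t(y)|^{2r}\,\frac{\det\Gamma_{t+1}}{\det\Gamma_t}.
\end{equation}
Since $D_t$ is a minimum over all deterministic local measurements, Lemma~\ref{lem:det} shows that $S_t$ has leakage at most
\begin{equation}
\kappa_t=r^2\ln\frac1{D_t}+\ln\frac{\det\Gamma_t}{\det\Gamma_{t+1}}.
\end{equation}
The Cauchy--Schwarz inequality and Eq.~\eqref{eq:rows} give $\Tr\Gamma_1\le r\Tr\Gamma\le2r^3$, so $\det\Gamma_1\le(2r)^{r^2}$. Also $\det\Gamma_{k+1}\ge\theta^{2r^2}$. Using Eq.~\eqref{eq:cell} and $\theta\le1/(2r)$, we find
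\begin{equation}
\sum_{t=1}^k\kappa_t\le r^2\ln\frac{2r}{\theta^4}\le5r^2\ln\frac1\theta.
\end{equation}

\emph{Completing the sweep.} After the blocks of $W$, append $h$. Then append one outer block $O$, made of $G_-$, $G_+$ and the auxiliary qubits, with
\begin{equation}
V_O=U_O=V(G_-)\otimes V(G_+)\otimes Y.
\end{equation}
This space has dimension at most $2r^8$. By Eq.~\eqref{eq:small} and $g\le1/(4r^{16})$, the block $O$ is $g$-retentive. Put $S_{k+2}=V_O\otimes E_0$ and $S_{k+3}=E_0$, so that $S_{k+1}\subseteq V_h\otimes S_{k+2}$. For $h$ and $O$ use the trivial leakage bound $1$.

All the spaces $S_t$ have dimension at most $d=2r^{10}$, and the total leakage is at most $2+5r^2\ln(1/\theta)\le6r^2\ln(1/\theta)$. Lemma~\ref{lem:sweep} applies to these $k+2$ blocks with
\begin{equation}
Z\le1+72\,r^{22}\ln(1/\theta)\le75\,r^{22}\ln(1/\theta).
\end{equation}
The tensor product of their spaces $U$ is $\tilde U_G$. Hence $1-\Lambda\ge g'(\tilde U_G-[\xi])$, as required.

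\section{No product basis resolves the sign of the cat state}
\label{app:nogo}

We prove Theorem~\ref{thm:nogo}. Consider one triple, with qubit $i$ measured along the unit Bloch vector $(p_i,z_i)\in\mathbb R^2\times\mathbb R$ and giving the outcome $s_i=\pm1$. For $i\ne j$,
\begin{align}
\ket{000}:&\qquad\mathbb E[s_i]=z_i,&\mathbb E[s_is_j]&=z_iz_j,\\
\ket{\mathrm W_3}:&\qquad\mathbb E[s_i]=\tfrac13z_i,&\mathbb E[s_is_j]&=\tfrac23\,p_i\cdot p_j-\tfrac13z_iz_j.
\end{align}
The total variation distance $t$ between the two outcome distributions is at least half the difference of any of these expectations. Thus
\begin{equation}
t\ge\tfrac13|z_i|,\qquad t\ge\tfrac13\,|p_i\cdot p_j-2z_iz_j|.
\end{equation}
If some $|z_i|\ge1/4$, then $t\ge1/12$. Otherwise $|p_i|^2\ge15/16$ for all $i$. Among three lines through the origin of a plane, two meet at an angle of at most $60^\circ$. For that pair $|p_i\cdot p_j|\ge15/32$, and so $t\ge\frac13(\frac{15}{32}-\frac18)>\frac1{12}$.

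In both cases, the Cauchy--Schwarz inequality bounds the overlap of the two distributions:
\begin{equation}
\sum_y|\langle y|000\rangle|\,|\langle y|\mathrm W_3\rangle|\le\sqrt{1-t^2}\le e^{-1/288}.
\end{equation}
Now let $a_y$ and $b_y$ be the amplitudes of $\ket{000}^{\otimes\ell}$ and $\ket{\mathrm W_3}^{\otimes\ell}$ in a product basis of all $n$ qubits. The outcome probabilities of $\Psi_\pm$ are $|a_y\pm b_y|^2/2$. Their total variation distance is
\begin{equation}
\sum_y|\mathrm{Re}(a_y\bar b_y)|\le\sum_y|a_y|\,|b_y|\le e^{-\ell/288}=e^{-n/864},
\end{equation}
because the middle sum factorises over the triples.

A layer of single-qubit gates followed by a shadow overlap shot is a measurement in a random product basis. Since $\omega\in[-1,2]$ has mean $1$ on $\Psi_+$, its mean on $\Psi_-$ is at least $1-3e^{-n/864}$. But $\Psi_-$ has $F=0$, so Eq.~\eqref{eq:hps} forces $\tau\ge e^{n/864}/3$. This is the first consequence.

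For the second, couple the runs of the protocol on $\Psi_+$ and $\Psi_-$ one copy at a time. After $N$ copies they differ with probability at most $Ne^{-n/864}$. The required success probability makes this at least $1/3$.

\begin{thebibliography}{99}
\bibitem{Schon} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Sequential generation of entangled multiqubit states, Phys. Rev. Lett. \textbf{95}, 110503 (2005).
\bibitem{HPS} H.-Y. Huang, J. Preskill, and M. Soleimanifar, Certifying almost all quantum states with few single-qubit measurements, Nat. Phys. (2025), arXiv:2404.07281.
\bibitem{Butterworth} A. Butterworth, J. Green, Y. Wu, J. Pan, and J. Wang, Efficient quantum state preparation on Quantinuum hardware, arXiv:2609.08414.
\bibitem{GHO} M. Gupta, W. He, and R. O'Donnell, Few single-qubit measurements suffice to certify any quantum state, arXiv:2506.11355.
\bibitem{PLM} S. Pallister, N. Linden, and A. Montanaro, Optimal verification of entangled states with local measurements, Phys. Rev. Lett. \textbf{120}, 170502 (2018).
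\bibitem{CLS} A. Coladangelo, J. Li, and J. Slote, Robust quantum state certification and uncertainty principles for total influence, arXiv:2607.27184.
\bibitem{Du} Z. Du, J. Liu, E. X. Huber, Z.-W. Liu, and X. Ma, Certifying localizable quantum properties with constant sample complexity, arXiv:2509.17580.
\bibitem{PVWC} D. P\'erez-Garc\'ia, F. Verstraete, M. M. Wolf, and J. I. Cirac, Matrix product state representations, Quantum Inf. Comput. \textbf{7}, 401 (2007).
\bibitem{LiZhu} Y. Li and H. Zhu, Universal and efficient quantum state verification via Schmidt decomposition and mutually unbiased bases, arXiv:2506.19809.
\bibitem{CaoBai} Y. Cao and G. Bai, Sharp transitions of copy complexity in local certification of typical pure states, arXiv:2611.34742.
\bibitem{Cramer} M. Cramer \emph{et al.}, Efficient quantum state tomography, Nat. Commun. \textbf{1}, 149 (2010).
\bibitem{Cruz} E. Cruz, F. Baccari, J. Tura, N. Schuch, and J. I. Cirac, Preparation and verification of tensor network states, Phys. Rev. Research \textbf{4}, 023161 (2022).
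\bibitem{ZLC} H. Zhu, Y. Li, and T. Chen, Efficient verification of ground states of frustration-free Hamiltonians, arXiv:2206.15292.
\bibitem{Walgate} J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Local distinguishability of multipartite orthogonal quantum states, Phys. Rev. Lett. \textbf{85}, 4972 (2000).
\bibitem{Nachtergaele} B. Nachtergaele, The spectral gap for some spin chains with discrete symmetry breaking, Commun. Math. Phys. \textbf{175}, 565 (1996).
\bibitem{Gour} G. Gour, Family of concurrence monotones and its applications, Phys. Rev. A \textbf{71}, 012318 (2005).
\bibitem{MK} H. Maassen and B. K\"ummerer, Purification of quantum trajectories, IMS Lecture Notes Monogr. Ser. \textbf{48}, 252 (2006).
\bibitem{Senge} S. Senge, LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026, arXiv:2612.01141.
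\end{thebibliography}

\end{document}
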